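\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{figure}{section}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\textbf{sampleCover}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Bounds for the Network Discovery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Network Discovery problem, in which an unknown connected graph on $n$ vertices must be identified by querying vertices. The number of queries is compared with the smallest number that certifies the same graph. The problem was posed in 2005--2006 in two query models. We determine the randomized competitive ratio in both, up to a constant factor.

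When a query returns all shortest paths from a vertex, the ratio is $\Theta(\log n)$. It was known to lie between a constant and $O(\log^2 n)$. When a query returns only the distances from a vertex, the ratio is $\Theta(\sqrt n)$. It was known to lie between $\Omega(\log n)$ and $O(\sqrt{n\log n})$. For graphs of maximum degree $\Delta$, distance queries suffice for ratio $O(\Delta\log n/\log\Delta)$, which is an exponential improvement for bounded degree. All the upper bounds come from one polynomial-time algorithm, built on the iterated sampling of uncovered elements that Har-Peled, Indyk, Mahabadi and Vakilian used for streaming Set Cover.

Finally, we show that the logarithmic ratio needs randomness. Every deterministic algorithm with shortest-path queries has ratio $\Omega(\sqrt{n/\log n})$, where the previous lower bound was~$3$.
\end{abstract}

\section{Introduction}

In the Network Discovery problem we know the vertex set $V$ of a connected, unweighted, undirected graph $G=(V,E)$ with $|V|=n\ge3$, and we want to find $E$. A query names a vertex $q$. There are two standard models.
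\begin{itemize}
\item A \emph{distance query} \cite{EHHM06} returns $d(q,v)$ for every $v\in V$.
\item A \emph{layered query} \cite{BEE06} also returns every edge that lies on a shortest path from $q$, that is, every edge between consecutive BFS layers.
\end{itemize}
A set $Q\subseteq V$ \emph{certifies} $G$ if no other connected graph on $V$ gives the same answers to the queries in $Q$. Let $\OPT$ be the minimum size of such a set in the model at hand. An algorithm queries adaptively, and it may stop only when its queries certify $G$. Its \emph{competitive ratio} is the maximum, over all $n$-vertex graphs, of its expected number of queries divided by $\OPT$.

The problem models the mapping of a network from a few measurement points. Some graphs need $n-1$ queries even when they are known in advance, so the comparison has to be made graph by graph. Figure~\ref{fig:table} lists the earlier bounds and the new ones.

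\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Queries} & \textbf{Lower bound} & \textbf{Upper bound} & \textbf{Source}\\
\hline\hline
Layered & $3$ (deterministic) & $O(\sqrt{n\log n})$ & \cite{BEE06}\\
Layered & & $O(\log^2 n)$ & \cite{SM10}\\
Distance & $\Omega(\log n)$; $\Omega(\sqrt n)$ (deterministic) & $O(\sqrt{n\log n})$ & \cite{EHHM06}\\
\hline\hline
Layered & $\Omega(\log n)$ & $O(\log n)$ & Theorems \ref{thm:layup}, \ref{thm:laylow}\\
Layered & $\Omega(\sqrt{n/\log n})$ (deterministic) & & Theorem \ref{thm:det}\\
Distance & $\Omega(\sqrt n)$ & $O(\sqrt n)$ & Theorems \ref{thm:distup}, \ref{thm:distlow}\\
Distance, degree $\Delta\le\sqrt n$ & $\Omega(\Delta)$ & $O(\Delta\log n/\log\Delta)$ & Theorems \ref{thm:distup}, \ref{thm:distlow}\\
\hline
\end{tabular}
\caption{Competitive ratios for Network Discovery. Bounds are for randomized algorithms unless marked otherwise. Throughout the paper $\log$ is to base two.}
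\label{fig:table}
\end{figure}

\mypar{Related work.}
Beerliova et al.\ \cite{BEE06} introduced the problem with layered queries. They noted that $\OPT$ is then the metric dimension of $G$, which has an $O(\log n)$-approximation when $G$ is given \cite{KRR96}. They gave an $O(\sqrt{n\log n})$-competitive randomized algorithm, and showed that deterministic algorithms cannot beat ratio $3$. Sen and Muralidhara \cite{SM10} reduced the ratio to $O(\log^2 n)$ by treating the problem as Set Cover on a hidden set system. To our knowledge, no super-constant lower bound was known in this model, even for deterministic algorithms.

Erlebach et al.\ \cite{EHHM06} studied distance queries. They proved an upper bound of $O(\sqrt{n\log n})$ and a lower bound of $\Omega(\log n)$ for randomized algorithms, and a lower bound of $\Omega(\sqrt n)$ for deterministic ones. We know of no later improvement for general graphs. For random regular graphs of constant degree, Mathieu and Zhou \cite{MZ21} reconstruct the graph from $O(\log^2 n)$ such queries.

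A separate line of work charges for each single distance $d(u,v)$ and asks for worst-case bounds on bounded-degree graphs; see \cite{KMZ18,BG26}. Those results do not concern competitive ratios.

\subsection{Our results}

The work above leaves three questions.
\begin{enumerate}
\item[(A)] What is the best ratio with layered queries? Can it be a constant?
\item[(B)] Is a polylogarithmic ratio also possible when only distances are returned?
\item[(C)] Does randomness help with layered queries?
\end{enumerate}
We answer all three. For (A), the randomized ratio is $\Theta(\log n)$. For (B), the answer is negative in general: the randomized ratio is $\Theta(\sqrt n)$. The obstruction is high degree. Given a bound $\Delta$ on the degrees, we get ratio $O(\Delta\log n/\log\Delta)$, and this is optimal whenever $n^{\Omega(1)}\le\Delta\le\sqrt n$. For (C), the gap between deterministic and randomized algorithms is exponential.

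Our algorithms always return a certificate and run in expected polynomial time. Our lower bounds allow unlimited computation. We do not determine the deterministic ratios, and for $\Delta=n^{o(1)}$ our two degree-dependent bounds differ by a factor of $\log n/\log\Delta$.

\mypar{Our techniques: Basic idea.}
Certifying $G$ is a Set Cover problem whose elements are pairs of vertices and whose sets are queries. The difficulty is that the sets are hidden. The streaming algorithm of Har-Peled, Indyk, Mahabadi and Vakilian \cite{HIMV16}, which refines that of \cite{DIMV14}, also works without holding its set system. It samples the elements that are still uncovered, looks at the sets only on the sample, picks sets accordingly, and repeats on what is left. Making the sample larger by a factor of $n^\delta$ brings the number of rounds down to $O(1/\delta)$.

This scheme suits our problem because distances are symmetric. With layered queries, two queries at the ends of a sampled pair show how \emph{every} vertex acts on that pair, as already used in \cite{BEE06,SM10}. A direct transfer of the scheme takes $O(\OPT\log n)$ samples to halve the uncovered elements, and gives ratio $O(\log^2 n)$ again. We make two changes.

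First, we do not discard old samples. We record them in multiplicative weights, in the manner of Clarkson \cite{Cla95} and Br\"onnimann and Goodrich \cite{BG95}. Each step then either improves the weights or shrinks the uncovered set. This dichotomy is the ``learn or cover'' principle of Gupta, Kehne and Levin \cite{GKL21}. When samples have constant cost, our Theorem~\ref{thm:cover} is essentially their bound for random-order online Set Cover. We have not seen its consequence for Network Discovery noted before.

Second, we reverse the trade-off of \cite{HIMV16}. With distance queries, one sample may cost as much as the degree of its endpoints, so samples are the scarce resource. If a sample costs $n^\delta$, we take $n^\delta$ sets per sample and raise weights by a polynomial factor, as Assadi, Karpov and Zhang \cite{AKZ19} do for linear programming. Then $O(\OPT/\delta)$ samples are enough.

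\mypar{Lower bounds.}
For layered queries we build graphs that simulate a hidden set system. Each hidden bit is an edge between two vertices that are equidistant from almost all others. The edge opens a shortcut that lets one far vertex see a whole gadget. We then embed a nested-prefix instance, of the kind familiar from online Set Cover \cite{AAABN09}.

For distance queries we hide two missing edges in each of many copies of a prism over a complete bipartite graph. The endpoints of the missing edges are what makes a short certificate possible. Every other query gives the answer it would give if nothing were missing.

\section{Algorithm for Layered Queries}

\subsection{Preliminaries}

Call $u$ a \emph{parent} of $v$ with respect to $q$ if $uv\in E$ and $d(q,u)=d(q,v)-1$.

\begin{definition}
In the layered model, $q$ is a \emph{witness} for a pair $\{u,v\}$ if $d(q,u)\ne d(q,v)$. In the distance model, $q$ is a witness for a non-edge $\{u,v\}$ if $|d(q,u)-d(q,v)|\ge2$. It is a witness for an edge if one endpoint is the only parent of the other with respect to $q$.
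\end{definition}

In both models, each endpoint of a pair is a witness for that pair. We will use the following elementary fact. A function $f:V\to\{0,1,2,\dots\}$ that vanishes exactly at $q$ is the distance from $q$ if and only if it changes by at most one along every edge and every $v\ne q$ has a neighbor of value $f(v)-1$. This gives at once:

\begin{observation}\label{obs:same}
If $G$ and $G'$ differ only in pairs whose endpoints are equidistant from $q$ in $G$, then the layered query at $q$ has the same answer in both graphs.
\end{observation}

The next lemma is known. We include its proof for completeness.

\begin{lemma}[\cite{BEE06,EHHM06}]\label{lem:witness}
In either model, $Q$ certifies $G$ if and only if every pair has a witness in $Q$.
\end{lemma}
\begin{proof}
The empty set does not certify $G$, so let $Q\neq\emptyset$. Suppose a pair has no witness in $Q$. Adding or deleting this pair preserves both conditions above for every $q\in Q$. The new graph is therefore connected and gives the same answers.

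Conversely, suppose every pair has a witness in $Q$. A layered query reports the status of each pair that it witnesses. In the distance model, a graph $G'$ with the same answers contains no non-edge of $G$, so $G'\subseteq G$. If $u$ is the only parent of $v$ in $G$ with respect to some $q\in Q$, then $uv\in G'$, because $v$ needs a parent in $G'$. Hence $G'=G$.
\end{proof}

\subsection{Algorithm}

We describe the algorithm for an abstract set system, since we will use it three times. There are at most $N$ elements, and the $n$ sets are indexed by $V$. For an element $e$, let $C(e)\subseteq V$ index the sets that contain $e$. Let $Q\subseteq V$ be the sets taken so far, and let $U=\{e: C(e)\cap Q=\emptyset\}$ be the uncovered elements. The algorithm has three operations.
\begin{itemize}
\item It can \emph{take} any $q\in V$, that is, add it to $Q$, at cost $1$.
\item If $U\ne\emptyset$, it can \emph{sample}. This returns $C(e)$ for a uniformly random element $e$ of the current $U$. Conditioned on the past, the expected cost is at most a given integer $a\ge2$. Sampling may add further sets to $Q$.
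\item It can run a free \emph{stopping test}. The test succeeds whenever $U=\emptyset$, and it may succeed earlier.
\end{itemize}
The algorithm \alg{} is shown in Figure~\ref{fig:alg}. Its parameter $k$ is a guess for the size of a cover. We write $w(X)=\sum_{q\in X}w(q)$.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\underline{\alg$(k,a)$:}\\[2pt]
\>$\gamma\leftarrow\max\{8,\lceil\sqrt a\,\rceil\}$, \quad $w(q)\leftarrow1$ for all $q\in V$\\
\>\textbf{while} the stopping test fails \textbf{do}\\
\>\>draw $q\in V$ with probability $w(q)/w(V)$\\
\>\>\textbf{with probability} $1/a$ \textbf{do}\\
\>\>\>sample an uncovered element $e$ and get $C(e)$\\
\>\>\>\textbf{if} $w(C(e))\le w(V)/(\gamma k)$ \textbf{then}\qquad\texttt{// e is light}\\
\>\>\>\>multiply $w(v)$ by $\gamma$ for all $v\in C(e)$\qquad\texttt{// an update}\\
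\>\>take $q$
\end{tabbing}
\end{minipage}}
\caption{Covering a hidden set system when a sample costs $a$.}
\label{fig:alg}
\end{figure}

\subsection{Analysis}

Assume that some $k$ sets cover all the elements. An \emph{iteration} is one execution of the loop body.

\begin{lemma}\label{lem:updates}
The number of updates never exceeds $\Lambda=2k\ln n/\ln\gamma$.
\end{lemma}
\begin{proof}
An update multiplies $w(V)$ by at most $1+1/k$. It also multiplies the weight of at least one of the $k$ covering sets by $\gamma$. After $L$ updates one of these sets has weight at least $\gamma^{L/k}$, so $\gamma^{L/k}\le n\exp(L/k)$. Thus $L\le k\ln n/(\ln\gamma-1)$. Finally, $\ln\gamma-1\ge(\ln\gamma)/2$ since $\gamma\ge8$.
\end{proof}

\begin{lemma}\label{lem:iter}
The expected number of iterations is at most $a\Lambda+\gamma k(1+\ln N)$.
\end{lemma}
\begin{proof}
Put $f(U)=1+\ln|U|$ for $U\ne\emptyset$, and $f(\emptyset)=0$. For $U'\subseteq U\ne\emptyset$ we have $f(U)-f(U')\ge1-|U'|/|U|$. With $L$ the current number of updates, let
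\[
\Phi=a(\Lambda-L)+\gamma k\,f(U).
\]
By Lemma~\ref{lem:updates}, $\Phi\ge0$ at all times.

Condition on the state at the start of an iteration, and let $\theta$ be the fraction of $U$ that is light. An update occurs with probability $\theta/a$, so the first term of $\Phi$ drops by $\theta$ in expectation. Each element that is not light is covered by $q$ with probability more than $1/(\gamma k)$. So $q$ covers an expected fraction at least $(1-\theta)/(\gamma k)$ of $U$, and the second term drops by at least $1-\theta$ in expectation. Sets added during sampling can only lower it further.

Thus $\Phi$ drops by at least $1$ per iteration in expectation. If $T$ is the number of iterations, then $\E[\min(T,t)]$ is at most the initial value of $\Phi$ for every $t$. Let $t\to\infty$.
\end{proof}

\begin{theorem}\label{thm:cover}
If some $k$ sets cover all the elements, then, starting from any $Q$, the expected cost of \alg$(k,a)$ is $O\bigl(k\,a\log(nN)/\log a\bigr)$.
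\end{theorem}
\begin{proof}
Conditioned on the past, an iteration has expected cost at most $1+a\cdot(1/a)=2$. So the expected cost is at most twice the bound of Lemma~\ref{lem:iter}. Now use $\ln\gamma\ge(\ln a)/2$ and $\gamma=O(a/\log a)$.
\end{proof}

It remains to remove the guess. In the applications, cost is the number of queries, counted with repetition.

\begin{lemma}\label{lem:guess}
Suppose a procedure with parameter $k$ stops only with a certificate. Suppose also that for $k\ge\OPT$ it makes at most $ck$ queries in expectation, where $c$ is known. Then there is an algorithm with competitive ratio $O(c)$.
\end{lemma}
\begin{proof}
Run the procedure from scratch for $k=1,2,4,\dots$, and abandon a run once it would exceed $4ck$ queries. Let $k_0<2\,\OPT$ be the first guess with $k_0\ge\OPT$. By Markov's inequality, each run from $k_0$ on succeeds with probability at least $3/4$. The expected total is at most $4ck_0+\sum_{j\ge0}4^{-j}\cdot4c\,2^jk_0=12ck_0$.
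\end{proof}

\begin{theorem}\label{thm:layup}
Network Discovery with layered queries has an $O(\log n)$-competitive randomized algorithm.
\end{theorem}
\begin{proof}
Let the elements be the pairs of vertices, and let $C(e)$ be the set of witnesses of $e$. Taking a vertex means querying it. The answers determine $U$, and we stop when $U=\emptyset$. To sample, pick $\{u,v\}$ uniformly from $U$ and query $u$ and $v$. This reveals $C(\{u,v\})=\{q: d(u,q)\ne d(v,q)\}$, so $a=2$. Apply Lemma~\ref{lem:witness}, Theorem~\ref{thm:cover} with $N=n^2$, and Lemma~\ref{lem:guess}.
\end{proof}

\section{Lower Bounds for Layered Queries}

We prove the following two theorems with one construction.

\begin{theorem}\label{thm:laylow}
Every randomized algorithm with layered queries has competitive ratio $\Omega(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:det}
Every deterministic algorithm with layered queries has competitive ratio $\Omega(\sqrt{n/\log n})$.
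\end{theorem}

The construction depends on a set $Z$ of \emph{candidates}, a set $\Sigma$ of \emph{labels}, a relation $z\sim\sigma$ between them, and a number $M$ of gadgets. The \emph{core} of a \emph{block} has three parts.
\begin{itemize}
\item There is a vertex for each candidate $z\in Z$.
\item For $i\in[M]$, \emph{gadget} $i$ has a center $g_i$, and for each $\sigma\in\Sigma$ it has a pair $\{x_{i,\sigma},y_{i,\sigma}\}$ called \emph{switch} $(i,\sigma)$. The center is adjacent to every $y_{i,\sigma}$.
\item For each $i\in[M]$ and each $z\sim\sigma$, a \emph{wire} joins $z$ to $x_{i,\sigma}$. It is a path with four edges and three new interior vertices.
\end{itemize}
Partition the core into \emph{cells}: each switch is a cell, and each other core vertex is a cell by itself. Complete the block by giving each cell a \emph{leg}. This is a path $t_1t_2t_3$ of new vertices, with $t_3$ adjacent to every vertex of the cell.

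The graph has $B=\lceil\log n\rceil$ blocks and a common \emph{frame}. The frame contains a vertex $o$ and vertices $\beta_1,\dots,\beta_B$. The vertex $o$ is adjacent to every $\beta_j$ and to the vertex $t_1$ of every leg. Give the cells of the graph distinct $B$-bit codes, and join $\beta_j$ to the vertex $t_1$ of each cell whose $j$th bit is $1$. (Such bit vertices are a standard device for metric dimension.) To reach exactly $n$ vertices, hang a path from $o$, and count it as part of the frame.

Everything so far is known to the algorithm. The hidden \emph{configuration} says which switches are \emph{on}, meaning that their two vertices are adjacent. In a given block, let $S_i$ be the set of labels whose switch in gadget $i$ is on. A candidate $z$ \emph{opens} gadget $i$ if $z\sim\sigma$ for some $\sigma\in S_i$.

Each vertex of a block gets a \emph{tag} in $Z\times[M]$. An interior vertex of a wire from $z$ to gadget $i$ has tag $(z,i)$. A candidate $z$ has first coordinate $z$, and a vertex of gadget $i$ has second coordinate $i$; the other coordinate is fixed arbitrarily. A leg has the tag of its cell. We give the two vertices of a switch the same tag.

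\begin{lemma}\label{lem:frame}
No frame vertex is a witness for a switch. Some $B+2$ or fewer frame vertices together witness all the other pairs.
\end{lemma}
\begin{proof}
Give $o$ and the $\beta_j$ depth $0$, each $t_s$ depth $s$, and the core vertices depth $4$. An edge changes the depth by at most one. A vertex of depth $s\ge2$ has exactly one neighbor of depth $s-1$, which is on its own leg. So a block vertex $v$ has $d(o,v)=\mathrm{depth}(v)$. Also, $d(\beta_j,v)$ is $\mathrm{depth}(v)$ if the $j$th bit of its cell is $1$, and $\mathrm{depth}(v)+1$ otherwise.

These distances determine the depth and the cell of $v$, and they agree on the two vertices of a switch. The hanging path sees the blocks through $o$, so it witnesses no switch either. Its far end witnesses all pairs that meet the path. Take this end, $o$, and the $\beta_j$.
\end{proof}

\begin{lemma}\label{lem:open}
If $z$ opens gadget $i$, then $z$ is a witness for every switch of gadget $i$.
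\end{lemma}
\begin{proof}
A path from $z$ to a core vertex has length at least $8$ if it visits the frame or another candidate. Consider switch $(i,\sigma)$. If $z\sim\sigma$, then $d(z,x_{i,\sigma})\le4$, while every path to $y_{i,\sigma}$ has length at least $5$.

Otherwise, choose $\sigma'\in S_i$ with $z\sim\sigma'$. The wire to $x_{i,\sigma'}$, followed by $y_{i,\sigma'},g_i,y_{i,\sigma}$, shows that $d(z,y_{i,\sigma})\le7$. A path from $z$ to $x_{i,\sigma}$ of length at most $7$ avoids the frame and the other candidates, so it passes through $y_{i,\sigma}$. Hence $d(z,x_{i,\sigma})>d(z,y_{i,\sigma})$.
\end{proof}

\begin{corollary}\label{cor:opt}
If every block has a candidate that opens all of its gadgets, then $\OPT\le2B+2\le4B$.
\end{corollary}

The next lemma shows that a vertex can do no more than its tag suggests.

\begin{lemma}\label{lem:tag}
Let $v$ be a block vertex with tag $(z,i)$, and suppose $v$ is a witness for a switch $(j,\sigma)$. Then the switch is in the block of $v$. Moreover, $j=i$, or $z\sim\sigma$, or $z$ opens gadget $j$.
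\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $v$ to the nearer vertex of the switch. Every frame vertex is equidistant from the two vertices of the switch. So $P$ avoids the frame, and it stays in one block. The farther vertex is within distance $8$ of $v$ through $o$, so $P$ has length at most $7$.

Suppose $j\ne i$. Then $v$ is not in gadget $j$, nor inside a wire to it, nor on a leg of one of these. Without the frame, this part of the block can be entered only from a candidate. So $P$ traverses a whole wire, from some candidate $z'$ to some $x_{j,\sigma'}$, and it reaches $z'$ within three steps. Without the frame, the only candidate that can be within three steps of $v$ is $z$. Hence $z'=z$ and $z\sim\sigma'$.

If $\sigma=\sigma'$, we are done. Otherwise, the at most three remaining steps of $P$ lead from $x_{j,\sigma'}$ to another switch. They must be $x_{j,\sigma'},y_{j,\sigma'},g_j,y_{j,\sigma}$. So switch $(j,\sigma')$ is on, and $z$ opens gadget $j$.
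\end{proof}

The \emph{report} of a tag $(z,i)$ in a block consists of $S_i$, the list of gadgets $j$ that $z$ opens, and their sets $S_j$.

\begin{corollary}\label{cor:report}
The answer at a frame vertex does not depend on the configuration. The answer at a block vertex is determined by the report of its tag in its own block.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lem:frame} and Observation~\ref{obs:same}. For the second, let $v$ have tag $(z,i)$, and take two configurations with the same report. Within the block of $v$, they can differ only in switches $(j,\sigma)$ such that $j\ne i$ and $z$ opens $j$ in neither configuration. Such a switch has $z\not\sim\sigma$. By Lemma~\ref{lem:tag}, $v$ witnesses none of these switches, and none in other blocks. Apply Observation~\ref{obs:same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laylow}]
Let $h=\lfloor(\log n)/3\rfloor$, $Z=\{0,1\}^h$ and $M=2^h$. Let $\Sigma$ be the nonempty binary strings of length at most $h$, with $z\sim\sigma$ if $\sigma$ is a prefix of $z$. A block has $O(h4^h)$ vertices, so the construction fits for large $n$.

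Configure the blocks independently as follows. Choose $z^*\in Z$ uniformly. For each gadget $i$, independently, toss a fair coin until it shows heads, and let $\ell_i$ be the number of tosses, capped at $h$. Let $S_i$ contain only the prefix of $z^*$ of length $\ell_i$. Then $z^*$ opens every gadget, so $\OPT\le4B$ by Corollary~\ref{cor:opt}.

Fix the coins of the algorithm and the configuration of all blocks but one. Let $T$ be the number of queries in the remaining block, and let their tags be $(z_1,i_1),\dots,(z_T,i_T)$. We show that $\E[T]\ge h/5$.

Let $\mathcal F_p$ reveal the first $p$ bits of $z^*$ and the values of all $\ell_i$ that are at most $p$. Let $\mu(z)$ be the first position at which $z$ differs from $z^*$, with $\mu(z^*)=h$. Define
\[
p_0=0,\qquad p_t=\max\{p_{t-1},\ \ell_{i_t},\ \mu(z_t)\}.
\]
Every gadget $j$ opened by $z_t$ has $\ell_j\le\mu(z_t)$. By induction on $t$ and Corollary~\ref{cor:report}, $p_t$ is a stopping time for $(\mathcal F_p)$, and $\mathcal F_{p_t}$ determines the first $t$ reports. It therefore determines whether there is another query in the block, and its tag.

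Given $\mathcal F_{p_{t-1}}$, the later bits of $z^*$ are uniform. Also, each unrevealed $\ell_i$ exceeds $p_{t-1}$ by a capped geometric variable. So each of $\ell_{i_t}$ and $\mu(z_t)$ exceeds $p_{t-1}$ by at most $2$ in expectation. Summing over $t$ gives $\E[p_T]\le4\,\E[T]$.

Suppose $\ell_j>p_T$ for some $j$. Then $j$ is not among $i_1,\dots,i_T$, and the label in $S_j$ is not a prefix of any $z_t$. By Lemmas~\ref{lem:frame} and~\ref{lem:tag}, the switch of this label in gadget $j$ has no witness among the queries. This contradicts Lemma~\ref{lem:witness}. Hence $p_T\ge\max_j\ell_j$. Since $\Pr[\ell_j=h]=2^{1-h}$, the maximum equals $h$ with probability at least $1-\exp(-2)>4/5$. Thus $\E[T]\ge h/5$.

Summing over the blocks and averaging over the coins, some configuration forces at least $Bh/5$ queries in expectation. The ratio is at least $h/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
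Let $Z=\Sigma=[M]$, with $z\sim\sigma$ if $z=\sigma$. A block has $O(M^2)$ vertices, so we can take $M=\Theta(\sqrt{n/\log n})$.

An adversary decides the switches of each block as the queries arrive. On a query with tag $(z,i)$, it first turns off all undecided switches with label $z$. It then turns on all undecided switches of gadget $i$. After the $(M-1)$st query in the block, or when the algorithm stops, it turns on all remaining switches of the block. Whenever a switch is turned on, its whole gadget becomes decided. So the report of each query is fixed when the query is made, and the answers are consistent by Corollary~\ref{cor:report}.

Suppose the algorithm makes fewer than $M-1$ queries in some block. Choose a gadget $j$ and a label $\sigma$ that occur in none of their tags. No candidate in these tags opens $j$, because its switch in gadget $j$ was turned off. By Lemmas~\ref{lem:frame} and~\ref{lem:tag}, switch $(j,\sigma)$ has no witness among the queries, a contradiction. So the algorithm makes at least $B(M-1)$ queries.

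In each block, some label is absent from the first $M-1$ tags. It is on in every gadget, so the corresponding candidate opens them all. By Corollary~\ref{cor:opt}, the ratio is at least $(M-1)/4$.
\end{proof}

\section{Algorithm for Distance Queries}

With distance queries there are two new difficulties. The witnesses of an edge depend on all the neighbors of its endpoints. In addition, the algorithm may be unable to tell that an edge already has a witness.

\subsection{Preliminaries}

Let $Q$ be the set of vertices queried so far, and let $U$ be the set of pairs with no witness in $Q$. The answers determine the graph
\[
H=\bigl\{\{u,v\}: |d(q,u)-d(q,v)|\le1\text{ for all }q\in Q\bigr\}\supseteq E.
\]
For $q\in Q$ and $v\ne q$, consider the $H$-neighbors $u$ of $v$ with $d(q,u)=d(q,v)-1$. They include all parents of $v$. If there is only one such $u$, call $\{u,v\}$ \emph{confirmed}. A confirmed pair is an edge of $G$ and has a witness in $Q$. Let $\widehat U$ be the set of unconfirmed pairs of $H$. The algorithm can compute $\widehat U$, and it uses this set in place of $U$.

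\begin{lemma}\label{lem:proxy}
Suppose every vertex outside $Q$ has degree at most $D$ in $G$. Then $U\subseteq\widehat U$ and $|\widehat U|\le(2D+1)|U|$. In particular, $U=\emptyset$ if and only if $\widehat U=\emptyset$.
\end{lemma}
\begin{proof}
A pair in $U$ lies in $H$ and is not confirmed, so $U\subseteq\widehat U$. Every non-edge in $H$ belongs to $U$. So a pair in $\widehat U\setminus U$ is an edge $\{u,v\}$ in which, say, $u$ is the only parent of $v$ with respect to some $q\in Q$.

Since this edge is not confirmed, $v$ has another $H$-neighbor $u'$ with $d(q,u')=d(q,v)-1$. The pair $\{u',v\}$ is a non-edge, so it lies in $U$. Thus every pair of $\widehat U\setminus U$ is an edge that meets a pair of $U$. The endpoints of a pair of $U$ lie outside $Q$, so at most $2D$ edges meet it.
\end{proof}

\begin{lemma}\label{lem:sampler}
Under the same assumption, with $D\ge1$ and $U\ne\emptyset$, one can draw a uniform pair of $U$ and find all its witnesses with at most $8D$ queries in expectation.
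\end{lemma}
\begin{proof}
Keep $Q$, $U$ and $\widehat U$ at their current values during the procedure. Draw $\{u,v\}$ uniformly from $\widehat U$, and query $u$ and $v$. This reveals their neighborhoods. We know all distances from $Q$, so we can decide whether $\{u,v\}\in U$. Repeat until it is. The result is uniform in $U$, and by Lemma~\ref{lem:proxy} the expected number of trials is at most $2D+1$.

If the resulting pair is a non-edge, the two answers determine its witnesses. If it is an edge, query the at most $2D$ neighbors of $u$ and $v$. By symmetry of distances, we then know the parents of $u$ and of $v$ with respect to every vertex. The expected cost is at most $2(2D+1)+2D\le8D$.
\end{proof}

\subsection{Algorithm}

Given a guess $k$, the algorithm has three phases. The first two remove the vertices of high degree.
\begin{enumerate}
\item Run \alg$(k,4)$ with the non-edges of $G$ as elements, and stop as soon as $|H|\le2kn$. To sample, keep $H$ at its current value, draw pairs uniformly from it, and query their endpoints until a non-edge appears.
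\item Let $D=\lceil\sqrt n\,\rceil$. Query every vertex whose degree in $H$, at the end of Phase 1, exceeds $D$.
\item Run \alg$(k,8D)$ with all pairs as elements. Sample by Lemma~\ref{lem:sampler}, and stop when $\widehat U=\emptyset$.
\end{enumerate}
In both runs, $C(e)$ is the set of witnesses of $e$. If a bound $\Delta\ge2$ on the degrees is given, we may instead run only Phase 3, with $D=\Delta$.

\subsection{Analysis}

\begin{lemma}\label{lem:sparse}
If $k\ge\OPT$, the first two phases make $O(k\sqrt n)$ queries in expectation. Afterwards, every vertex outside $Q$ has degree at most $D$.
\end{lemma}
\begin{proof}
A vertex $q$ witnesses at most one edge for each $v\ne q$, namely the edge from $v$ to its only parent. Hence $|E|\le kn$.

In Phase 1 the uncovered elements are $H\setminus E$, so the stopping test succeeds whenever there are none. While $|H|>2kn$, at least half of $H$ consists of non-edges. A sample then takes at most two trials, or four queries, in expectation. By Theorem~\ref{thm:cover}, Phase 1 costs $O(k\log n)$.

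Phase 2 queries at most $2|H|/D\le4k\sqrt n$ vertices. The degree bound follows from $E\subseteq H$.
\end{proof}

\begin{theorem}\label{thm:distup}
Network Discovery with distance queries has an $O(\sqrt n)$-competitive randomized algorithm. Given a bound $\Delta\ge2$ on the maximum degree, it has an $O(\Delta\log n/\log\Delta)$-competitive randomized algorithm.
\end{theorem}
\begin{proof}
The algorithm stops only when $\widehat U=\emptyset$. Then $U=\emptyset$, and $Q$ certifies $G$ by Lemma~\ref{lem:witness}. Let $k\ge\OPT$. By Lemmas~\ref{lem:proxy} and~\ref{lem:sampler} and Theorem~\ref{thm:cover}, Phase 3 makes $O(kD\log n/\log(8D))$ queries in expectation. For $D=\lceil\sqrt n\,\rceil$ this is $O(k\sqrt n)$, as is the cost of the earlier phases by Lemma~\ref{lem:sparse}. For $D=\Delta$ it is $O(k\Delta\log n/\log\Delta)$. Lemma~\ref{lem:guess} completes the proof.
\end{proof}

\section{Lower Bound for Distance Queries}

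\begin{theorem}\label{thm:distlow}
Every randomized algorithm with distance queries has competitive ratio $\Omega(\sqrt n)$. On graphs of maximum degree at most $\Delta\ge5$, the ratio is $\Omega(\min\{\Delta,\sqrt n\})$.
\end{theorem}

Let $m\ge2$ be even, with $4m^2+2m\le n$. Let $I$ be a set of \emph{indices}, divided into two \emph{sides} of size $m$. Let $\rho$ be the metric of the complete bipartite graph between the sides. Thus $\rho(s,s')=1$ for opposite sides, and $\rho(s,s')=2$ for distinct indices on the same side.

The graph $G_0$ has a vertex $(c,s,\varepsilon)$ for each \emph{copy} $c\in[m]$, index $s\in I$ and \emph{level} $\varepsilon\in\{0,1\}$. It also has a \emph{hub} $b_s$ of index $s$ for each $s\in I$. There are three kinds of edges:
\begin{itemize}
\item \emph{flat edges}, joining $(c,s,\varepsilon)$ to $(c,s',\varepsilon)$ when $\rho(s,s')=1$;
\item \emph{rungs}, joining $(c,s,0)$ to $(c,s,1)$;
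\item \emph{spokes}, joining $b_s$ to every $(c,s,\varepsilon)$.
\end{itemize}
Hang a path from one hub to reach exactly $n$ vertices. The maximum degree is at most $2m+1$.

The hidden graph $G$ is obtained by deleting two rungs from every copy, one on each side. All these rungs are chosen uniformly and independently.

\begin{lemma}\label{lem:dist}
In $G_0$, two distinct vertices with indices $s$ and $s'$ are at distance $\rho(s,s')+\eta$, where
\[
\eta=\begin{cases}
0&\text{if they have the same copy and the same level,}\\
1&\text{if they have the same copy and different levels, or exactly one is a hub,}\\
2&\text{if they are in different copies, or both are hubs.}
\end{cases}
\]
Now delete any set of rungs. If $q$ is not an endpoint of a deleted rung, its answer is the same as in $G_0$. If $q$ lies in copy $c$, its answer depends only on the rungs deleted from copy $c$.
\end{lemma}
\begin{proof}
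Only flat edges change the index, so a path needs at least $\rho(s,s')$ of them. It needs at least $\eta$ other edges to change the level or the copy, or to start or end at a hub.

In every case but one, the bound is attained using only flat edges and spokes. The exception is a pair in the same copy on different levels. There the bound is attained by starting with the rung at the first vertex. Distances involving the hanging path go through a hub. This proves the formula and the first claim.

For the second claim, only the exceptional case needs attention. A path of length $\rho(s,s')+1$ between the two levels of copy $c$ consists of flat edges and one rung of that copy. If no such path survives, the distance is $\rho(s,s')+2$, attained through a hub.
\end{proof}

\begin{lemma}\label{lem:smallopt}
Every graph $G$ in the distribution has $\OPT\le11m$.
\end{lemma}
\begin{proof}
Let $Q$ contain all the hubs and the far end of the hanging path. For each copy and each side, add both ends of the deleted rung and both ends of one other rung. Then $|Q|\le10m+1$.

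The far end of the path witnesses all pairs that meet the path. Pairs that contain a hub, and the deleted rungs, have an endpoint in $Q$. Each remaining pair has the form $u=(c,s,\varepsilon)$, $v=(c',s',\varepsilon')$, and falls into one of four cases. We use the fact that distances in $G$ are at least those in $G_0$.

\emph{A flat edge.} The hub $b_s$ is adjacent to $u$ but not to $v$, and $u$ is the only common neighbor of $b_s$ and $v$. So $u$ is the only parent of $v$ with respect to $b_s$.

\emph{A surviving rung.} Let $s^*$ be the index of the deleted rung of copy $c$ on the side opposite to $s$, and let $q=(c,s^*,\varepsilon)\in Q$. Since its rung is missing, the neighbors of $q$ are $b_{s^*}$ and the vertices $(c,t,\varepsilon)$ with $t$ on the side of $s$. They do not include $v$, and only $u$ among them is adjacent to $v$. So $u$ is the only parent of $v$ with respect to $q$.

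\emph{A non-edge with $c=c'$ and $\rho(s,s')=2$.} Here $d(b_s,u)=1$ and $d(b_s,v)\ge3$.

\emph{Any other non-edge.} Either $c\ne c'$, or else $c=c'$, $\rho(s,s')=1$ and $\varepsilon\ne\varepsilon'$. Choose $q=(c,t,\varepsilon)\in Q$ with $t$ on the side opposite to $s$ and $t\ne s'$. This is possible because $Q$ uses two indices on each side of copy $c$. Then $d(q,u)=1$. If $c\ne c'$, we have $d(q,v)\ge\rho(t,s')+2\ge3$. Otherwise $\rho(t,s')=2$ and the levels differ, so again $d(q,v)\ge3$.

By Lemma~\ref{lem:witness}, $Q$ certifies $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distlow}]
Fix the coins of the algorithm, a copy $c$, and the deleted rungs of all other copies. Let $G'$ be the graph with these deletions and with copy $c$ intact. Call a query a \emph{hit} if it is an endpoint of a deleted rung of copy $c$.

By Lemma~\ref{lem:dist}, every query that is not a hit has the same answer in $G$ and in $G'$. So the run on $G$ follows the run on $G'$ up to its first hit. It cannot stop before a hit, since $G'\ne G$.

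Consider the first $m/2$ queries that the run on $G'$ makes in copy $c$, or all of them if there are fewer. They do not depend on the rungs deleted from copy $c$, and each is a hit with probability $1/m$. With probability at least $1/2$, none of them is a hit. In that event the run on $G$ makes all these queries and still needs a hit, so it makes at least $m/2$ queries in copy $c$.

The expected number of queries in each copy is therefore at least $m/4$. Summing over the copies and averaging over the coins, some $G$ forces at least $m^2/4$ queries in expectation. By Lemma~\ref{lem:smallopt}, the ratio is at least $m/44$. Take the largest even $m$ with $4m^2+2m\le n$, subject to $2m+1\le\Delta$ for the second statement.
\end{proof}

\end{document}
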